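\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\rarrow}{\longrightarrow}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\Modl}{{\operatorname{\mathsf{--Mod}}}}
\newcommand{\Contra}{{\operatorname{\mathsf{--Contra}}}}
\newcommand{\Comodl}{{\operatorname{\mathsf{--Comod}}}}
\newcommand{\sD}{\mathsf D}
\newcommand{\sA}{\mathsf A}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bK}{\mathbf K}
\newcommand{\bI}{\mathbf I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\SL}{\mathrm{SL}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Higher Golod--Shafarevich inequalities]
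{Higher Golod--Shafarevich inequalities \\ and weakly finitely Koszul pro-$p$ groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The numbers $b_n=\dim\Ext^n_C(k,k)$ control the comparison of comodules and contramodules over a conilpotent coalgebra $C$ with $C^*$-modules. We extend the Golod--Shafarevich inequality $b_2>b_1^2/4$ to all cohomological degrees. For a graded coalgebra of subexponential growth with $d>16n$ cogenerators of degree one, we show that $\max_{j\le n}b_j>(d/16n)^n$, which is optimal up to the value of the constant~$16$. An ungraded version shows that, for nilpotent-by-analytic pro-$p$ groups, finiteness of a single $b_n$ of large enough degree makes the comparison functors fully faithful on the unbounded derived categories. In the opposite direction, the norm one group of a division algebra over $\F_q((t))$ provides a torsion-free pro-$p$ group of infinite cohomological dimension with all $b_n$ finite. Unbounded full-and-faithfulness fails for its comodules.
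\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $C$ be a conilpotent coalgebra over a field~$k$, and let $C^*$ be the dual algebra. Both $C$-comodules and $C$-contramodules can be viewed as $C^*$-modules, so there are exact functors $\Upsilon\colon C\Comodl\rarrow C^*\Modl$ and $\Theta\colon C\Contra\rarrow C^*\Modl$. Their homological behavior depends on the numbers
$$
 b_n(C)=\dim_k\Ext^n_C(k,k).
$$
Positselski proved that each of the two functors is fully faithful on the bounded derived categories exactly when all the $b_n(C)$ are finite \cite[Theorem~1.2]{Pos}. He calls such coalgebras \emph{weakly finitely Koszul}. He left open whether this condition also makes the functors
$$
 \Upsilon^\varnothing\colon\sD(C\Comodl)\rarrow\sD(C^*\Modl),
 \qquad
 \Theta^\varnothing\colon\sD(C\Contra)\rarrow\sD(C^*\Modl)
$$
between the unbounded derived categories fully faithful, as it does in the cocommutative case. Behind this lies a more basic question: what does smallness of the numbers $b_n(C)$ say about the size of~$C$\,?

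In degrees $n\le2$, the answer is the Golod--Shafarevich theorem \cite{GS,Esurv}: an algebra with $d$ generators and fewer than $d^2/4$ relations has exponential growth. Our first result extends this to all degrees.

\begin{thm} \label{graded-thm}
Let $A=\bigoplus_{m\ge0}A_m$ be a graded algebra with finite-dimensional components and $A_0=k$, and let $C$ be the graded dual coalgebra. Let $n\ge2$ and $d=\dim A_1>16n$. If
$$
 b_j(C)\le(d/16n)^n\quad\text{for all\/ $1\le j\le n$},
$$
then $A$ has exponential growth. In fact, $\limsup_m(\dim A_m)^{1/m}\ge d/16n$.
\end{thm}

The polynomial algebra has $b_j=\binom dj\le(ed/n)^n$ for $j\le n$, so only the constant $16$ can be improved. Notice that the theorem allows far more than $d^2/4$ relations, provided that there are few higher syzygies.

The main ungraded examples come from pro-$p$ groups. For such a group $G$, let $C(G)$ be the conilpotent coalgebra of continuous functions $G\rarrow\F_p$. Its comodules are the discrete $G$-modules over $\F_p$, its dual algebra is $\F_p[[G]]$, and $b_n(C(G))$ is $b_n(G)=\dim H^n(G,\F_p)$. So $C(G)$ is weakly finitely Koszul if and only if $G$ is of type $\mathrm{FP}_\infty$. Our Hilbert series argument does not apply in this setting, and the next inequality is proved differently.

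\begin{thm} \label{nilpotent-thm}
For every prime $p$ and all $c$, $n\ge1$ there exists $\varepsilon>0$ with the following property. Let $G$ be a pro-$p$ group and $L\subset G$ be a closed nilpotent subgroup of class\/~$\le c$. If the restriction map $H^1(G,\F_p)\rarrow H^1(L,\F_p)$ has rank at least $d$, where $d\ge pn^{c+3}$, then $b_n(G)\ge\varepsilon d^n$.
\end{thm}

In particular, $b_n\ge\varepsilon b_1^n$ for all finite $p$-groups of class $\le c$ with large~$b_1$. Theorem~\ref{nilpotent-thm} gives a positive answer to the question about unbounded derived categories for a wide class of groups.

\begin{thm} \label{positive-thm}
Let $G$ be a pro-$p$ group with a closed nilpotent normal subgroup $L$ such that $G/L$ is $p$-adic analytic of dimension~$r$. Put $C=C(G)$. Then the following six conditions are equivalent:
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item $b_n(C)$ is finite for at least one $n>r$;
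\item $C$ is weakly finitely Koszul;
\item the algebra $C^*$ is Noetherian;
\item the group $G$ is $p$-adic analytic;
\item the functor\/ $\Upsilon^\varnothing$ is fully faithful;
\item the functor\/ $\Theta^\varnothing$ is fully faithful.
\end{enumerate}
\end{thm}

Let us compare this with earlier work. Kropholler asked whether all soluble pro-$p$ groups of type $\mathrm{FP}_\infty$ are analytic \cite[Open Question~6.12.1]{RZ}. Metabelian groups were studied by King~\cite{King}, and the torsion-free case is the subject of Corob Cook's paper~\cite{CC}. The new point of Theorem~\ref{positive-thm} is that one explicit cohomological degree suffices, with no restriction on torsion. The passage to open subgroups in its proof follows Wilson~\cite{Wil}, who used the classical inequality in this way.

For discrete groups, Kropholler showed that a torsion-free soluble or linear group of type $\mathrm{FP}_\infty$ has finite cohomological dimension~\cite{Kro}. Brown and Geoghegan had shown that Thompson's group is torsion-free of type $\mathrm{FP}_\infty$ and infinite-dimensional~\cite{BG}. Our last result provides a pro-$p$ counterpart of their example. It turns out to be linear.

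\begin{thm} \label{division-thm}
Let $D$ be a central division algebra of degree $N\ge2$ over\/ $\F_q((t))$, where $q$ is a power of~$p$. Let $G$ be the group of principal units of reduced norm\/~$1$ in~$D$. Then $G$ is a torsion-free pro-$p$ group, and
\par\textup{(a)} the coalgebra $C(G)$ is weakly finitely Koszul;
\par\textup{(b)} all open subgroups of $G$ have infinite cohomological dimension;
\par\textup{(c)} the functor\/ $\Upsilon^\varnothing$ for $C(G)$ is \emph{not} fully faithful.
\end{thm}

The substance of the theorem is part~(a). In degrees $n\le2$ it says that $G$ is finitely presented, a problem treated by Ershov~\cite{Ersh} following the work of Lubotzky and Shalev~\cite{LS}. Its characteristic zero prototypes are Lazard's theorem on $p$-adic analytic groups~\cite{Laz} and the Garland--Lepowsky theorem~\cite{GL}. The proof adapts a method of Bendel, Nakano, and Pillen for finite groups of Lie type~\cite{BNP}, using the Weyl modules over current algebras \cite{BMM,CI,FKM}. Unlike in~\cite{BNP}, the layers of the relevant filtration are infinite-dimensional. We control them by means of the automorphisms of the formal disc.

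Some questions remain open here. We do not settle Kropholler's question for arbitrary soluble groups. Nor do we know whether $\Upsilon^\varnothing$ is fully faithful whenever $C^*$ is left and right Noetherian. This is related to the question of Stafford and Van den Bergh on cohomological dimension discussed in~\cite{Sie}.

\section{The Inequality for Graded Coalgebras}

In this section we prove Theorem~\ref{graded-thm}. The idea is that small Betti numbers make the inverse of the Hilbert series close to a polynomial of degree less than~$n$.

\begin{proof}[Proof of Theorem~\ref{graded-thm}]
Put $\rho=n/d$, so that $2\rho<1$. If the conclusion fails, then the Hilbert series $h(x)$ of $A$ converges for $|x|\le2\rho$.

Let $\beta_j(x)$ be the Hilbert series of $\Tor_j^A(k,k)$. For $j\le n$, this is a polynomial with nonnegative coefficients, divisible by $x^j$, with $\beta_j(1)=b_j(C)$. Put $P(x)=\sum_{j<n}(-1)^j\beta_j(x)$. The minimal graded free resolution of $k$ shows that $(-1)^n(1-Ph)$ is the Hilbert series of the $n$-th syzygy module. This module is a quotient of a free module with Hilbert series $\beta_nh$. Since $(d/16n)^n(2\rho)^n=8^{-n}$, we obtain
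$$
 |1-P(x)h(x)|\le8^{-n}h(|x|)\qquad\text{for $|x|\le2\rho$}.
$$
Let $Q(x)=1-dx+\dotsb$ be the sum of the terms of degree $<n$ in $P$. Then $|P(x)-Q(x)|\le(n-1)8^{-n}$ on the same disc. Setting $\eta=n8^{-n}$, we arrive at
\begin{equation} \label{approximation}
 |1-Q(x)h(x)|\le\eta\,h(|x|)\qquad\text{for $|x|\le2\rho$}.
\end{equation}

The inverses of the complex roots of $Q$ add up to $d$, and there are fewer than $n$ roots. So some root $\zeta$ satisfies $|\zeta|\le\rho$. Substituting $x=\zeta$ in~\eqref{approximation}, we see that $h(\rho)\ge1/\eta$. Now~\eqref{approximation} gives
$$
 |Q(x)|\le 1/h(x)+\eta\le2\eta\qquad\text{for $x\in[\rho,2\rho]$}.
$$
By Chebyshev's inequality, a real polynomial of degree $\le m$ bounded by $1$ on $[-1,1]$ has absolute value at most $T_m(3)\le6^m$ at the point $-3$. Therefore,
$$
 1=Q(0)\le2\eta\cdot6^{n-1}=\tfrac n3\left(\tfrac34\right)^n<1,
$$
which is a contradiction.
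\end{proof}

\begin{rem}
For a Koszul algebra one has $P=Q$, and only the bound on $b_n$ is used. So a Koszul algebra of subexponential growth with $d$ generators has $b_n>(d/16n)^n$ whenever $2\le n<d/16$.
\end{rem}

\section{The Inequality for Pro-$p$ Groups}

This section is devoted to Theorem~\ref{nilpotent-thm}. We bound $b_n$ from below by finding a module whose homology is large relative to its dimension. This resembles the use of supernatural bundles by Eisenbud and Schreyer in the graded setting~\cite{ES}.

Let $k=\F_p$, let $E$ be the elementary abelian group of order $p^d$, and let $\m$ be the maximal ideal of the graded algebra $R=k[E]\simeq k[x_1,\dotsc,x_d]/(x_1^p,\dotsc,x_d^p)$.

\begin{lem} \label{killing-lemma}
Let $H$ be an $R$-module with $\m^\ell H=0$, and let $a$, $s\ge1$. Then the natural map $\Ext^a_R(R/\m^s,H)\rarrow\Ext^a_R(R/\m^{s+\ell pa},H)$ vanishes.
\end{lem}

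\begin{proof}
By induction on $\ell$, we can assume that $\ell=1$. Then $\Ext^a_R({-},H)=\Hom_k(\Tor^R_a(k,{-}),H)$. The space $\Tor_a^R(k,k)$ lies in the degrees $\le pa$, so $\Tor^R_a(k,R/\m^s)$ lies in the degrees $<s+pa$. On the other hand, $\Tor^R_a(k,R/\m^{s+pa})$ lies in the degrees $\ge s+pa$.
\end{proof}

\begin{prop} \label{test-prop}
Let $P$ be a complex of free $R$-modules in homological degrees $\ge0$ such that $H_0(P)=k$ and $\m^\ell H_j(P)=0$ for $j<n$. Put $s=\ell pn^2$ and $f=\lfloor d/n\rfloor$, and assume that $f\ge s$. Then there is an $R$-module $M$ of dimension at most $\binom{f+s-1}{s-1}^n$ for which the map
$$
 H_n(M\ot_RP)\rarrow\Tor_n^R(M,k)
$$
has rank at least $\binom fs^n$.
\end{prop}

\begin{proof}
Denote by $P^{(j)}$ the canonical truncation of $P$ retaining the homology in degrees $\le j$. The obstruction to lifting a derived category morphism $R/\m^{s'}\rarrow P^{(j-1)}$ to $P^{(j)}$ lies in $\Ext^{j+1}_R(R/\m^{s'},H_j(P))$. By Lemma~\ref{killing-lemma}, it disappears when $s'$ is increased by $\ell p(j+1)$. As $1+\ell p(2+\dotsb+n)\le s$, the projection $R/\m^s\rarrow k=P^{(0)}$ factorizes through $P^{(n-1)}$. Furthermore, the map $H_n(M\ot_RP)\rarrow H_n(M\ot_R^{\mathbb L}P^{(n-1)})$ is surjective. So it suffices to prove the rank estimate for the map
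\begin{equation} \label{tor-map}
 \Tor^R_n(M,R/\m^s)\rarrow\Tor^R_n(M,k).
\end{equation}

Write $R=R_0\ot R_1\ot\dotsb\ot R_n$, where each $R_i$ with $i\ge1$ is generated by $f$ of the variables and has the maximal ideal $\m_i$. Put
$$
 M=k\ot R_1/\m_1^s\ot\dotsb\ot R_n/\m_n^s.
$$
The minimal free resolution $F$ of $M$ is the tensor product of the minimal resolutions $F^i$ of the factors. Its direct summand $F^0_0\ot F^1_1\ot\dotsb\ot F^n_1\subset F_n$ has rank $\prod_i\dim\m_i^s/\m_i^{s+1}\ge\binom fs^n$, and the differential takes it into $\m^sF_{n-1}$. Its free generators therefore define cycles in $F/\m^sF$, whose images under~\eqref{tor-map} are linearly independent.
\end{proof}

\begin{lem} \label{loewy-lemma}
Let $L'$ be a normal subgroup of an abstract nilpotent group $L$ of class $\le c$. Then the $n^c$-th power of the augmentation ideal of $k[L]$ annihilates $H_j(L',k)$ for all $j<n$.
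\end{lem}

\begin{proof}
We use induction on $c$, starting from $c=0$. The intersection $Z$ of $L'$ with the $c$-th term of the lower central series is central in~$L$. By the Hochschild--Serre spectral sequence, the $L$-module $H_j(L',k)$ is an iterated extension of subquotients of the $j+1\le n$ modules $H_a(L'/Z,k)\ot H_{j-a}(Z,k)$. The action on the second factor is trivial, and the induction assumption applies to the first one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nilpotent-thm}]
By assumption, there is a continuous homomorphism $G\rarrow E$ that is surjective on~$L$. View $L$ as an abstract group, and let $L'$ be the kernel of $L\rarrow E$. Applying $R\ot_{k[L]}{-}$ to a free resolution of $k$, we obtain a complex $P$ with the homology $H_*(L',k)$. By Lemma~\ref{loewy-lemma}, Proposition~\ref{test-prop} applies to $P$ with $s=pn^{c+2}$. It provides a module $M$ for which the map $H_n(L,M)\rarrow H_n(E,M)$ has rank at least $\binom fs^n$.

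The dual map $H^n(E,M^*)\rarrow H^n(L,M^*)$ factorizes through the continuous cohomology $H^n(G,M^*)$. All the composition factors of $M^*$ are trivial, so $\dim H^n(G,M^*)\le b_n(G)\dim M$. Thus
$$
 b_n(G)\ge\binom fs^n\Big/\binom{f+s-1}{s-1}^n.
$$
The right-hand side is positive for $d\ge ns$ and asymptotic to $(d/ns)^n$ as $d\to\infty$.
\end{proof}

\section{Unbounded Derived Full-and-Faithfulness}

Here we deduce Theorem~\ref{positive-thm}, and then describe an obstruction to full-and-faithfulness of~$\Upsilon^\varnothing$. We keep the notation $k=\F_p$.

We need the following facts from \cite{Laz,DDMS}. The class of $p$-adic analytic pro-$p$ groups contains the finitely generated nilpotent ones and is closed under extensions. An analytic pro-$p$ group of dimension $r$ has an open uniform subgroup~$Q$. The ring $k[[Q]]$ is Noetherian of global dimension~$r$. The $p^m$-th powers in $Q$ form a uniform subgroup $Q_m$ of index $p^{rm}$, and $b_2(Q_m)=\binom r2$.

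\begin{proof}[Proof of Theorem~\ref{positive-thm}]
(i)\,$\Longrightarrow$\,(iv) By Shapiro's lemma, $b_n(G')\le[G:G']\,b_n(G)$ for any open subgroup $G'\subset G$. So we can assume that $Q=G/L$ is uniform. Let $G_m\subset G$ be the preimage of~$Q_m$. It suffices to show that $L$ is finitely generated.

Otherwise, the discrete $Q$-module $V=H^1(L,k)$ is infinite-dimensional. Then the $j$-th term of its socle filtration has dimension at least~$j$. For $j=p^m$ this term is fixed by $Q_m$, because $g^{p^m}-1=(g-1)^{p^m}$. The exact sequence $H^1(G_m,k)\rarrow V^{Q_m}\rarrow H^2(Q_m,k)$ and Theorem~\ref{nilpotent-thm} now imply
$$
 \varepsilon\bigl(p^m-\tbinom r2\bigr)^n\le b_n(G_m)\le p^{rm}b_n(G)
$$
for all large $m$. This is impossible for $n>r$.

(iv)\,$\Longrightarrow$\,(iii) holds since $C^*$ is a finite module over the Noetherian ring $k[[G']]$, where $G'$ is an open uniform subgroup.

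(iii)\,$\Longrightarrow$\,(ii) is \cite[Lemma~10.1 and Proposition~10.2]{Pos}, and (ii)\,$\Longrightarrow$\,(i) is obvious.

(v)\,$\Longrightarrow$\,(ii) and (vi)\,$\Longrightarrow$\,(ii) follow from \cite[Theorem~1.2]{Pos}.

(ii) and (iv)\,$\Longrightarrow$\,(v) and (vi) This is the standard argument indicated in \cite[Section~11]{Pos}. Let $\Gamma$ be the right adjoint to $\Upsilon$, and $\Delta$ be the left adjoint to~$\Theta$. The restriction of scalars to $k[[G']]$ preserves injective modules and free modules. It commutes with $\Gamma$, which takes the maximal discrete submodule, and with $\Delta$, which takes a free module to its completion. Since $k[[G']]$ has finite global dimension, both the derived functors have finite homological dimension. So $\mathbb R\Gamma$ and $\mathbb L\Delta$ can be computed termwise on any unbounded complexes of acyclic modules. By (ii) and \cite[Theorem~1.2 and proof of Proposition~9.1]{Pos}, all comodules are $\Gamma$-acyclic and all contramodules are $\Delta$-acyclic. Hence the adjunction morphisms $\mathrm{Id}\rarrow\mathbb R\Gamma\circ\Upsilon^\varnothing$ and $\mathbb L\Delta\circ\Theta^\varnothing\rarrow\mathrm{Id}$ are isomorphisms.
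\end{proof}

The next proof uses an idea of Neeman~\cite{Nee}.

\begin{prop} \label{obstruction-prop}
Let $G$ be a pro-$p$ group with a countable base of topology. If the functor $\Upsilon^\varnothing$ for $C=C(G)$ is fully faithful, then some open subgroup of $G$ has finite cohomological dimension.
\end{prop}

\begin{proof}
Let $G_1\supset G_2\supset\dotsb$ be a base of open subgroups, and suppose that $H^n(G_n,k)\ne0$ for all~$n$. By Shapiro's lemma, there are classes $\xi_n\in H^n(G,M_n)$, where $M_n=k[G/G_n]$, whose restrictions to $G_n$ are nonzero. In $\sD(C^*\Modl)$, the complex $X=\bigoplus_{n\ge1}M_n[n]$ is also the product of the objects $M_n[n]$. So there is a morphism $\xi\colon k\rarrow X$ with the components~$\xi_n$.

By assumption, such a morphism exists already in $\sD(C\Comodl)$. It is represented by a chain map $k\rarrow J$ into a complex of discrete modules $J$ quasi-isomorphic to~$X$. Since $H^0(J)=0$, the image of $1\in k$ is the differential of some $y\in J^{-1}$. The element $y$ is fixed by some~$G_n$. So $\xi$, and hence $\xi_n$, restricts to zero on $G_n$, a contradiction.
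\end{proof}

\section{The Peter--Weyl Filtration in Positive Characteristic}

We now start on Theorem~\ref{division-thm}. From here on, $k$ is an algebraic closure of~$\F_q$. Modules and cohomology of group schemes are understood to be rational, as in~\cite{Jan}. In particular, the cohomology commutes with direct limits.

Let $\bK$ be the affine group scheme over $k$ with $\bK(R)=\SL_N(R[[t]])$. It is reduced and irreducible. Its coordinate ring $\cO=\bigoplus_{d\ge0}\cO^d$ is graded by the rescaling of~$t$. The purpose of this section is to transfer to characteristic $p$ the Peter--Weyl theorem for $\cO$, which Feigin, Khoroshkin, and Makedonskyi proved over the complex numbers~\cite{FKM}.

Let $T\subset B\subset\SL_N$ be the diagonal and the upper triangular subgroups. Weights always refer to the constant torus $T\subset\bK$. Their Euclidean norm is normalized so that the roots have norm~$\sqrt2$. For a dominant weight $\lambda$ with $\langle\lambda,\alpha_a^\vee\rangle=m_a$, where $\alpha_1,\dotsc,\alpha_{N-1}$ are the simple roots, put
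$$
 A_\lambda=\bigotimes\nolimits_a k[z_{a,1},\dotsc,z_{a,m_a}]^{S_{m_a}}.
$$
This is a graded polynomial ring. Denote its Hilbert series by $a_\lambda(\tau)$. We use two results from the literature.

\begin{thm} \label{weyl-thm}
\textup{(a)} Let $W(\lambda)$ be the graded local Weyl module over the hyperalgebra of\/ $\mathfrak{sl}_N[t]$. It is generated by a vector of weight $\lambda$, subject to being annihilated by the augmentation ideals of the hyperalgebras of\/ $\mathfrak n^+[t]$ and\/ $t\mathfrak h[t]$ and by the divided powers $x_{-\alpha}^{(m)}$ with $\alpha>0$, \ $m>\langle\lambda,\alpha^\vee\rangle$. Then $W(\lambda)$ is finite-dimensional, and its Hilbert series $w_\lambda(\tau)$ is the same over $k$ as over\/~$\mathbb C$.
\par\textup{(b)} Over\/ $\mathbb C$, for every irreducible\/ $\SL_N$-module $V$ one has
$$
 \dim V\cdot\prod\nolimits_{j\ge1}(1-\tau^j)^{1-N^2}
 =\sum\nolimits_\lambda[W(\lambda):V]_\tau\,w_\lambda(\tau)\,a_\lambda(\tau),
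$$
where $[W(\lambda):V]_\tau$ is the graded multiplicity.
\end{thm}

\begin{proof}
Part (a) is due to Bianchi, Macedo, and Moura \cite[Theorem~1.5.2(a) and Corollary~1.5.3]{BMM}. Part (b) is the Hilbert series form of the BGG reciprocity of Chari and Ion \cite[Theorem~4.7]{CI}. The left-hand side corresponds to the projective cover of $V$, and $w_\lambda a_\lambda$ to the global Weyl module.
\end{proof}

List the dominant weights $\lambda_0,\lambda_1,\dotsc$ in the order of nondecreasing norm. Let $\sA_i$ be the category of $\bK$-modules whose weights lie in the Weyl group orbits of $\lambda_0,\dotsc,\lambda_i$. Let $\cO_i\subset\cO$ be the maximal submodule, with respect to the right translations, that belongs to~$\sA_i$. It is a graded subcoalgebra, and $\sA_i$ is its category of comodules. Put $Q_i=\cO_i/\cO_{i-1}$.

The $\SL_N$-module $\cO^d$ is a finite direct sum of copies of $k[\SL_N]$, so the graded components of $\cO_i$ are finite-dimensional \cite[Chapter~II.A]{Jan}. Let $S$ be the graded dual algebra to $\cO_i$, with the multiplication for which evaluation at the group elements is multiplicative. Below, the star denotes the graded dual. Put $\lambda=\lambda_i$, and let $e\in S$ be the projector onto the weight~$\lambda$. Then $Q_i=(SeS)^*$. Define the $\bK$-modules
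$$
 \nabla_i=(eS)^*\subset\cO_i\quad\text{and}\quad\nabla'_i=(Se)^*\subset\cO_i,
$$
with $\bK$ acting by the right and the left translations, respectively. Then $\Hom_\bK(Z,\nabla_i)=(eZ)^*$ for finite-dimensional $Z\in\sA_i$. Transposition of matrices identifies $\nabla_i'$ with the twist of $\nabla_i$ by the automorphism $g\mapsto(g^\top)^{-1}$.

\begin{lem} \label{corner-lemma}
There is a surjective homomorphism of graded algebras $A_\lambda\rarrow eSe$ whose completion takes $\prod_{a,b}u_a(z_{a,b})$ to $e\prod_a\alpha_a^\vee(u_a)$ for all $u_a\in k[[t]]^\times$.
\end{lem}

\begin{proof}
Let $f\in(eSe)^*\subset\cO_i$. No weight greater than $\lambda$ occurs in~$\sA_i$. So $f$ is invariant under the right translations by upper unitriangular matrices over $k[[t]]$ and the left translations by lower unitriangular ones. Since the big cell is dense, $f$ is determined by its restriction to $T(k[[t]])$.

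For $h\in T(k[[t]])$ and $u\in k[[t]]^\times$, the Gauss decomposition gives
$$
 f(h\,\alpha_a^\vee(u))=f\bigl(h\,\iota_a\bigl(\begin{smallmatrix}u&1\\-1&0\end{smallmatrix}\bigr)\bigr),
$$
where $\iota_a$ is the embedding of $\SL_2$ corresponding to~$\alpha_a$. The right-hand side is a polynomial in the coefficients of $u$, and the left-hand side is homogeneous of degree~$m_a$. So $(eSe)^*$ embeds into the space of polynomials of multidegree $(m_a)$ in the coefficients of the series~$u_a$. The graded dual of this space is $A_\lambda$, with the evaluation functionals being $\prod u_a(z_{a,b})$. The dual surjection is multiplicative on these functionals, and they span a dense subspace of the completion.
\end{proof}

\begin{prop} \label{pw-prop}
The $A_\lambda$-modules $Se$ and $eS$ are free of finite rank, and $Q_i\simeq(Se\ot_{A_\lambda}eS)^*$. In particular, $Q_i$ is a finite direct sum of copies of\/ $\nabla_i$ under the right translations.
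\end{prop}

\begin{proof}
The hyperalgebra of $\mathfrak{sl}_N[t]$ maps to $S$, with the divided power $(x_\alpha t^j)^{(m)}$ going to the coefficient of $c^m$ in the root element $x_\alpha(ct^j)$. This map is surjective, since the root elements generate a dense subgroup of $\bK(k)$. By Lemma~\ref{corner-lemma}, the weight $\lambda$ component of $Se\ot_{A_\lambda}k$ is spanned by $e\ot1$. So this vector satisfies the defining relations of $W(\lambda)$, for reasons of degree and of the norm of the weights. By transposition, the same holds for $k\ot_{A_\lambda}eS$. Thus there are surjections from free graded $A_\lambda$-modules $F\rarrow Se$ and $F'\rarrow eS$, where $F$ and $F'$ have the Hilbert series $w_\lambda a_\lambda$. The resulting surjection
\begin{equation} \label{pw-surjection}
 F\ot_{A_\lambda}F'\rarrow Se\ot_{A_\lambda}eS\rarrow SeS
\end{equation}
bounds the Hilbert series of $Q_i$ coefficientwise by $w_\lambda^2a_\lambda$.

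All of this applies over $\mathbb C$ as well. There it also shows that the graded multiplicity of an irreducible $\SL_N$-module $V$ in $Q_i$, under the right translations, is at most $[W(\lambda):V]_\tau w_\lambda a_\lambda$. By Theorem~\ref{weyl-thm}(b), these bounds add up to the multiplicity of $V$ in~$\cO$. So they are all attained over~$\mathbb C$.

The subspace $\cO_i$ over $\mathbb C$ is defined over~$\mathbb Q$. Its intersection with the coordinate ring of $\bK$ over $\Z$ is a saturated graded subcomodule, whose reduction embeds into $\cO_i$ over~$k$. Hence the Hilbert series of $\cO_i$ over $k$ is at least $\sum_{j\le i}w_{\lambda_j}^2a_{\lambda_j}$. So the composition~\eqref{pw-surjection} is bijective over $k$, too. It follows that both its arrows, and the maps $F\rarrow Se$ and $F'\rarrow eS$, are bijective.
\end{proof}

\begin{lem} \label{ext-lemma}
Let $Z$ be a finite-dimensional\/ $\bK$-module. Then the spaces $\Ext^n_\bK(Z,\nabla_i)$, \,$n\ge0$, are finite-dimensional. They all vanish if $Z\in\sA_{i-1}$.
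\end{lem}

\begin{proof}
First we show by induction on $n\ge1$ that $\Ext^n_\bK(Z,\cO_i)=0$ whenever $Z\in\sA_i$. As $\cO$ is injective, this space is a quotient of $\Ext^{n-1}_\bK(Z,\cO/\cO_i)$. The module $\cO/\cO_i$ has an exhaustive increasing filtration by copies of $\nabla_j$ with $j>i$. We have $\Hom_\bK(Z,\nabla_j)=0$. For $n>1$, the space $\Ext^{n-1}_\bK(Z,\nabla_j)$ vanishes by the induction assumption, since $\nabla_j$ is a direct summand of~$\cO_j$. This proves the claim, and with it the lemma for $Z\in\sA_i$.

Now let $j>i$, and let $S$ and $e$ refer to the index~$j$. Put $W=Se\ot_{A_{\lambda_j}}k$. By Proposition~\ref{pw-prop}, $W$ has a Koszul resolution by finite direct sums of copies of~$Se$. The module $\nabla_i$ has a coresolution by direct sums of copies of $\cO_j=S^*$, and these are acyclic for both $\Hom_\bK(W,{-})$ and $\Hom_S(W,{-})$. So $\Ext^*_\bK(W,\nabla_i)=\Ext_S^*(W,\nabla_i)$, which vanishes because $e\nabla_i=0$.

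The irreducible $\bK$-modules are inflated from $\SL_N$. The one with the highest weight $\lambda_j$ is a quotient of $W$ by a finite-dimensional module from $\sA_{j-1}$. Induction on $j$ finishes the proof.
\end{proof}

\section{Division Algebras Give Weakly Finitely Koszul Coalgebras}

In this section we prove Theorem~\ref{division-thm}. Let $\bI\subset\bK$ be the preimage of $B$ under reduction modulo~$t$. Its irreducible modules are the characters $k_\mu$ of~$T$. Let $\varpi$ be the matrix with $\varpi e_1=te_N$ and $\varpi e_a=e_{a-1}$ for $a>1$. It normalizes~$\bI$. For a suitable integer $j$ coprime to $N$, the algebra $D$ is the ring of fixed points of the map
$$
 \sigma(g)=\varpi^j\,\mathrm{Fr}(g)\,\varpi^{-j}
$$
on the $N\times N$ matrices over $k((t))$. Here $\mathrm{Fr}$ raises all coefficients to the $q$-th power and fixes~$t$. The group $U=\SL_1(D)$ is then $\bI(k)^\sigma$.

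We view $\sigma$ as an endomorphism of the group scheme~$\bI$. The images $\bI_m$ of $\bI$ modulo the powers $\varpi^m$ are connected smooth algebraic groups, and $\bI=\varprojlim\bI_m$. On each of them, $\sigma$ is the Frobenius endomorphism for some $\F_q$-structure. For a space $X$ of functions carrying left and right translations, we write $X_\sigma$ for the $\bI$-module with the action $(gf)(x)=f(\sigma(g)^{-1}xg)$.

Fix a weight $\mu$, and put
$$
 \cH^n_i=H^n(\bI,\,k_\mu\ot\nabla_i\ot\sigma^*\nabla'_i).
$$

\begin{lem} \label{vanishing-lemma}
\textup{(a)} For any finite-dimensional\/ $\bI$-module $E$, the spaces $H^n(\bI,E\ot\nabla_i)$ are finite-dimensional.
\par\textup{(b)} For fixed $\mu$ and $n$, one has $\cH_i^n=0$ for all large~$i$.
\end{lem}

\begin{proof}
For a $\bK$-module $X$ and a weight $\nu$, there is a spectral sequence
$$
 H^a(\bK,\,R^b\mathrm{ind}_B^{\SL_N}(k_\nu)\ot X)\Longrightarrow H^{a+b}(\bI,k_\nu\ot X).
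$$
The induced modules are finite-dimensional, so (a) follows from Lemma~\ref{ext-lemma}. By the strong linkage principle \cite[II.6.13]{Jan}, their weights have norm at most $|\nu|+|\varrho|$, where $\varrho$ is the half-sum of positive roots. So Lemma~\ref{ext-lemma} also implies that
\begin{equation} \label{small-weights}
 H^*(\bI,Z\ot\nabla_i')=0
\end{equation}
for any $\bI$-module $Z$ whose weights have norm less than $|\lambda_i|-|\varrho|$.

Let $\mathbf J=\ker\sigma$ be the Frobenius kernel of $\bI$, and write $H^b(\mathbf J,k_\mu\ot\nabla_i)=\sigma^*Z_b$. Apply the spectral sequence \cite[I.9.14]{Jan} to the groups $\bI_m$ and pass to the limit. It shows that any weight of $\sigma^*Z_b$ is the sum of a weight of $k_\mu\ot\nabla_i$ and at most $b$ roots, each multiplied by a power of $p$ not exceeding~$q$. Since $\sigma^*$ multiplies the norms by $q$, the weights of $Z_b$ have norm at most $(|\mu|+|\lambda_i|)/q+b\sqrt2$. For $b\le n$ and large $i$, this is less than $|\lambda_i|-|\varrho|$. Now (b) follows from~\eqref{small-weights} and the Hochschild--Serre spectral sequence $H^a(\bI,Z_b\ot\nabla'_i)\Longrightarrow\cH_i^{a+b}$.
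\end{proof}

The remaining spaces $\cH_i^n$ need not be finite-dimensional. We will locate their supports with the help of the next lemma.

\begin{lem} \label{diagonal-lemma}
Let\/ $\mathfrak a\subset k[[x_1,\dotsc,x_r]]$ be an ideal preserved by the simultaneous substitutions $x_a\mapsto\phi(x_a)$ for all $\phi\in t+t^2k[[t]]$. Let\/ $\p\supset\mathfrak a$ be a prime ideal, and let\/ $\p_0$ be the ideal generated by those elements $x_a$ and $x_a-x_b$ that belong to\/~$\p$. Then\/ $\mathfrak a\subset\p_0$.
\end{lem}

\begin{proof}
Let $v_1,\dotsc,v_s$ be the distinct nonzero images of the variables in the complete local domain $R=k[[x]]/\p$. Let $g$ be the image of an element of $\mathfrak a$ in $k[[x]]/\p_0$, which is a power series ring in $s$ variables. Put $\epsilon_b=\sum_{l=1}^sc_lv_b^{l+1}$. By assumption, $g(v_1+\epsilon_1,\dotsc,v_s+\epsilon_s)=0$ for all $c_1,\dotsc,c_s\in k$. Modulo each power of the maximal ideal, this expression is polynomial in the~$c_l$. As $k$ is infinite, it vanishes in $R[[c_1,\dotsc,c_s]]$.

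By the Vandermonde determinant, the linear forms $\epsilon_b$ are linearly independent over the fraction field of~$R$. So all the Hasse derivatives of $g$ vanish at $(v_1,\dotsc,v_s)$. Reducing modulo the maximal ideal, we see that all the coefficients of $g$ vanish.
\end{proof}

\begin{prop} \label{layer-prop}
The space $H^n(\bI,k_\mu\ot(Q_i)_\sigma)$ is finite-dimensional. For fixed $\mu$ and $n$, it vanishes for all large~$i$.
\end{prop}

\begin{proof}
Let $A$ and $A'$ be two copies of $A_{\lambda_i}$, acting on $\nabla_i$ and $\nabla'_i$, respectively. These actions commute with $\bK$ and are torsion, in the sense that the elements of positive degree act locally nilpotently. Choose homogeneous polynomial generators $y_1,\dotsc,y_m$ of $A$, and let $y'_1,\dotsc,y'_m$ be their copies in~$A'$.

By Proposition~\ref{pw-prop}, the Koszul complex of the operators $y_l-y'_l$ on $\nabla_i\ot\sigma^*\nabla'_i$ is a coresolution of $(Q_i)_\sigma$. So there is a spectral sequence converging from the Koszul cohomology of the $A\ot A'$-modules $\cH_i^b$ to $H^*(\bI,k_\mu\ot(Q_i)_\sigma)$. The second assertion now follows from Lemma~\ref{vanishing-lemma}(b). For the first one, we have to show that $\cH=\cH_i^b$ has finite-dimensional Koszul cohomology. We proceed in three steps.

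\emph{Step 1: $\cH$ is an Artinian $A'$-module.}
Let $X_l\subset\nabla'_i$ be the common kernel of $y'_1,\dotsc,y'_l$. By Proposition~\ref{pw-prop}, the module $X_m$ is finite-dimensional and $y'_l$ acts surjectively on $X_{l-1}$. Put $Y_l=H^b(\bI,k_\mu\ot\nabla_i\ot\sigma^*X_l)$. Then $Y_m$ is finite-dimensional by Lemma~\ref{vanishing-lemma}(a), and the kernel of $y_l'$ on $Y_{l-1}$ is a quotient of~$Y_l$. A torsion $A'$-module is Artinian if and only if its socle is finite-dimensional. By descending induction, all the $Y_l$ are Artinian, including $Y_0=\cH$.

Let $R$ be the completion of $A\ot A'$, and $I\subset R$ be the annihilator of~$\cH$. By Matlis duality, $R/I$ embeds into the endomorphism ring of a finitely generated module over the completion $\widehat{A'}$. So $R/I$ is finite over~$\widehat{A'}$.

\emph{Step 2: symmetry.}
A series $\phi\in t+t^2k[[t]]$ acts on $\bK$ and $\bI$ by substitution. Put $\phi'=\mathrm{Fr}(\phi)$. On $\bI$ we have $\sigma\circ\phi=\psi\circ\sigma$, where $\psi$ is the composition of $\phi'$ with the conjugation by $\varpi^j\phi'(\varpi^j)^{-1}$. The latter is an invertible diagonal matrix over $k[[t]]$. Thus $\phi$ and $\psi$ are automorphisms of $\bK$ fixing $T$ pointwise. Consequently, they act on $\cO$ preserving $\nabla_i$ and~$\nabla'_i$.

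Letting $\phi$ act on $\bI$ and $\nabla_i$, and $\psi$ on $\nabla'_i$, we obtain an automorphism of~$\cH$. By Lemma~\ref{corner-lemma}, it is semilinear with respect to the automorphism of $R$ given by $z\mapsto\phi(z)$ on the variables of $A$ and $z'\mapsto\phi'(z')$ on those of~$A'$. So this automorphism of $R$ preserves~$I$.

\emph{Step 3: the support.}
Relabel the variables $z_{a,b}$ of $A$ as $z_1,\dotsc,z_m$, and similarly for~$A'$. Consider the finite extension
$$
 R\subset\widetilde R=k[[z_1,\dotsc,z_m,w_1,\dotsc,w_m]],\qquad z'_a=w_a^q.
$$
Since $\phi(w)^q=\phi'(w^q)$, Lemma~\ref{diagonal-lemma} applies to $\mathfrak a=I\widetilde R$. Let $\p\subset\widetilde R$ be a prime ideal containing $I$ and all the $y_l-y'_l$. By the lemma and Step~1, the ring $\widetilde R/\p_0$ is finite over $k[[w_1,\dotsc,w_m]]$. This means that, modulo $\p_0$, every $z_a$ is equal to zero or to some~$w_b$.

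On the other hand, the equations $y_l=y'_l$ imply that the sets $\{z_a\}$ and $\{w_b^q\}$ coincide in the domain $\widetilde R/\p$. So the finite subset $\{0,z_1,\dotsc,z_m\}$ of the maximal ideal of this local domain is closed under taking $q$-th powers. Therefore all the $z_a$, and hence all the $w_b$, vanish modulo $\p$.

It follows that $I$ and the elements $y_l-y'_l$ generate an ideal of finite codimension in~$R$. The Koszul cohomology of $\cH$ is Artinian and annihilated by this ideal. So it is finite-dimensional.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{division-thm}]
The group $G$ is an open normal pro-$p$ subgroup of~$U$. It is torsion-free, because $x^p-1=(x-1)^p$ in the division algebra~$D$.

Part (a): by Proposition~\ref{layer-prop}, the space $H^n(\bI,E\ot\cO_\sigma)$ is finite-dimensional for every character $E$, and hence for every finite-dimensional $\bI$-module~$E$. The subgroup $\bI\subset\bK$ is cut out by a regular sequence, consisting of the constant terms of the entries below the diagonal. Their linear span $V$ is preserved by the left and right translations by~$\bI$. So $k[\bI]_\sigma$ has a finite Koszul resolution by the modules $\Lambda^aV_\sigma\ot\cO_\sigma$. Therefore, all the spaces $H^n(\bI,E\ot k[\bI]_\sigma)$ are finite-dimensional.

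By Lang's theorem, the twisted conjugation action of $\bI_m$ on itself is transitive, and the stabilizer of $1$ is the finite \'etale group $\bI_m^\sigma$. Induction from a finite subgroup is exact. So Shapiro's lemma gives $H^n(\bI_m^\sigma,E)\simeq H^n(\bI_m,E\ot k[\bI_m]_\sigma)$ for all large~$m$. Passing to the direct limit, we conclude that
$$
 H^n(U,E)\simeq H^n(\bI,E\ot k[\bI]_\sigma)
$$
is finite-dimensional. The quotient $U/G$ is a finite subgroup of $T$ of order prime to~$p$. So $k[U/G]$ is a direct sum of restrictions of characters of~$\bI$. Thus $H^n(G,\F_p)\ot k=H^n(U,k[U/G])$ is finite-dimensional.

Part (b): the algebra $D$ contains the field $\F_{q^N}((t))$ as a maximal subfield. The map $u\mapsto\mathrm{Fr}(u)/u$ embeds into $G$ the abelian pro-$p$ group
$$
 (1+t\F_{q^N}[[t]])/(1+t\F_q[[t]]).
$$
This group is not finitely generated, since every power $t^l$ with $p\nmid l$ contributes a copy of $\F_{q^N}/\F_q$ to its quotient by the $p$-th powers. Being torsion-free, it contains $\Z_p^r$ for all~$r$. Hence so does every open subgroup of~$G$.

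Part (c) follows from (b) and Proposition~\ref{obstruction-prop}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BNP}
C.~Bendel, D.~Nakano, C.~Pillen. On the vanishing ranges for the cohomology of finite groups of Lie type. \textit{Int. Math. Res. Not.}, 2012.

\bibitem{BMM}
A.~Bianchi, T.~Macedo, A.~Moura. On Demazure and local Weyl modules for affine hyperalgebras. \textit{Pacific J. Math.} \textbf{274}, 2015. \texttt{arXiv:1307.4305}

\bibitem{BG}
K.~S.~Brown, R.~Geoghegan. An infinite-dimensional torsion-free $\mathrm{FP}_\infty$ group. \textit{Invent. Math.} \textbf{77}, 1984.

\bibitem{CI}
V.~Chari, B.~Ion. BGG reciprocity for current algebras. \textit{Compositio Math.} \textbf{151}, 2015. \texttt{arXiv:1307.1440}

\bibitem{CC}
G.~Corob Cook. On profinite groups of type $\mathrm{FP}_\infty$. \textit{Advances in Math.} \textbf{294}, 2016. \texttt{arXiv:1412.1876}

\bibitem{DDMS}
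J.~Dixon, M.~du Sautoy, A.~Mann, D.~Segal. Analytic pro-$p$ groups. Second edition, Cambridge University Press, 1999.

\bibitem{ES}
D.~Eisenbud, F.-O.~Schreyer. Betti numbers of graded modules and cohomology of vector bundles. \textit{J. Amer. Math. Soc.} \textbf{22}, 2009.

\bibitem{Ersh}
M.~Ershov. Finite presentability of $\SL_1(D)$. \textit{Israel J. Math.} \textbf{158}, 2007.

\bibitem{Esurv}
M.~Ershov. Golod--Shafarevich groups: a survey. \textit{Internat. J. Algebra Comput.} \textbf{22}, 2012.

\bibitem{FKM}
E.~Feigin, A.~Khoroshkin, I.~Makedonskyi. Peter--Weyl, Howe and Schur--Weyl theorems for current groups. \texttt{arXiv:1906.03290}

\bibitem{GL}
H.~Garland, J.~Lepowsky. Lie algebra homology and the Macdonald--Kac formulas. \textit{Invent. Math.} \textbf{34}, 1976.

\bibitem{GS}
E.~S.~Golod, I.~R.~Shafarevich. On the class field tower. \textit{Izv. Akad. Nauk SSSR Ser. Mat.} \textbf{28}, 1964.

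\bibitem{Jan}
J.~C.~Jantzen. Representations of algebraic groups. Second edition, American Math. Society, 2003.

\bibitem{King}
J.~D.~King. Homological finiteness conditions for pro-$p$ groups. \textit{Comm. Algebra} \textbf{27}, 1999.

\bibitem{Kro}
P.~H.~Kropholler. On groups of type $(\mathrm{FP})_\infty$. \textit{J. Pure Appl. Algebra} \textbf{90}, 1993.

\bibitem{Laz}
M.~Lazard. Groupes analytiques $p$-adiques. \textit{Publ. Math. IH\'ES} \textbf{26}, 1965.

\bibitem{LS}
A.~Lubotzky, A.~Shalev. On some $\Lambda$-analytic pro-$p$ groups. \textit{Israel J. Math.} \textbf{85}, 1994.

\bibitem{Nee}
A.~Neeman. Non-left-complete derived categories. \textit{Math. Res. Lett.} \textbf{18}, 2011.

\bibitem{Pos}
L.~Positselski. Homological full-and-faithfulness of comodule inclusion and contramodule forgetful functors. Preprint, \texttt{arXiv}, January 2023.

\bibitem{RZ}
L.~Ribes, P.~Zalesskii. Profinite groups. Springer, 2000.

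\bibitem{Sie}
S.~J.~Sierra. Geometric idealizers. \texttt{arXiv:0809.3971}

\bibitem{Wil}
J.~S.~Wilson. Finite presentations of pro-$p$ groups and discrete groups. \textit{Invent. Math.} \textbf{105}, 1991.

\end{thebibliography}

\end{document}
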